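# A short proof of the inner product formula for Harris–Soudry–Taylor lifts, in all even weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Namikawa expressed the Petersson norm of the theta lift of a Bianchi newform of weight $n+2$ as an Asai $L$-value. His proof depends on a conjectural Bessel integral, verified for $n\le 8$. We give a short unconditional proof for every even $n$. The real place is a $2\times2$ Gaussian covariance calculation, and the finite places are sums over balls in a tree. We also correct the statement, which fails as printed for certain twists of base change forms.

## 1. Introduction

Harris, Soudry and Taylor [HST] lifted Bianchi cusp forms to holomorphic Siegel cusp forms of genus two. The Rallis inner product formula [GQT] gives the norm of such a lift as a partial Asai $L$-value times unevaluated local integrals; see [B, Theorem 7.3]. The difficulty is to evaluate these integrals.

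The best explicit result I know is Namikawa's [N, Theorem A, Theorem 5.7, Corollary 5.8]. It treats square-free level prime to the discriminant and deduces non-vanishing of the lift. The finite places are imported from the calculation of Hsieh and Namikawa for Yoshida lifts [HN, §6]. The real place is reduced to [N, Conjecture 6.3], which is proved for $n=0$ with hypergeometric series and checked by computer for $n=2,4,6,8$.

The following is new here.

* **A shorter proof.** We treat each local integral as an eigenvalue. At infinity we compute it in the induced model, without special functions or a computer (§4). At all finite primes we compute it from one lattice index formula (§5).
* **All even weights.** The theorem is unconditional, and Namikawa's conjecture follows (§7.1).
* **A corrected statement.** We determine the norm under exactly the hypotheses of [N]. The printed formula overlooks genus characters, and its elementary factors need correction. Section 7 gives a counterexample and compares the constants.

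Like [N], we start from the general Rallis formula and the non-vanishing of the Asai $L$-function at $1$. We use no lemma of [N] or [HN]. The Bessel period theorem [N, Theorem B] is a separate result and is not treated. Statement numbers refer to the arXiv version of [N].

## 2. The theorem

### The newform

Let $F=\mathbb Q(\delta)$, $\delta=\sqrt{-\Delta}$, be imaginary quadratic of discriminant $-\Delta$. Write $\mathcal O$ for its integers, $\mathrm{Cl}$ for its class group and $r_F$ for the number of primes dividing $\Delta$. Put $G=\mathrm{PGL}_2$ and fix an even $n\ge0$.

Let $\Pi$ be a cuspidal representation of $G(\mathbb A_F)$ such that:

* $\Pi_\infty$ is unitarily induced from $\mathrm{diag}(z,1)\mapsto(z/|z|)^{n+1}$;
* the conductor $\mathfrak N$ is square-free and prime to $\Delta$;
* $\Pi$ is not isomorphic to its Galois conjugate $\Pi^c$.

Write $\mathfrak N\cap\mathbb Z=N\mathbb Z$. All $L$-functions are complete. Put $L_v=L(1,\mathrm{As}^+\Pi_v)$, so that $L_\infty=\Gamma_{\mathbb C}(n+2)\Gamma_{\mathbb R}(2)^2$. Since $\Pi\not\cong\Pi^c$, the function $L(s,\mathrm{As}^+\Pi)$ is holomorphic and non-zero at $s=1$ [GS, Theorem 4.3].

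Binary forms of degree $m$ carry the action $P\mapsto P((X,Y)g)$ and two pairings. The $\mathrm{SL}_2$-invariant bilinear pairing is normalized by $\langle X^m,Y^m\rangle=1$. The $\mathrm{SU}(2)$-invariant hermitian product is normalized by $|X^m|=1$. Let $(\tau,W)$ be the forms of degree $2n+2$ in $X,Y$. Let $(\rho,\mathcal L)$ be the forms of degree $n$ in $T_1,T_2$, twisted by $\det^2$.

As in [N], the group $U_0(\mathfrak N)$ consists of the matrices $\left(\begin{smallmatrix}A&B/\delta\\ C\delta&D\end{smallmatrix}\right)$ with $\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)\in \mathrm{GL}_2(\widehat{\mathcal O})$ and $C\equiv0 \bmod \mathfrak N$. Let $f:G(\mathbb A_F)\to W$ be the newform of $\Pi$. It is $U_0(\mathfrak N)$-invariant, and $f(gk)=\tau(k)^{-1}f(g)$ for $k\in\mathrm{SU}(2)$.

For $p\mid N$ let $\eta_p=\left(\begin{smallmatrix}0&1/\delta\\ -p\delta&0\end{smallmatrix}\right)\in G(F_p)$, where $F_p=F\otimes\mathbb Q_p$. Let $\mathcal P$ be the set of split primes with exactly one factor dividing $\mathfrak N$. With $w_0=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, put
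$$f^\dagger=\prod_{p\in\mathcal P}(1+\Pi(\eta_p))f,\qquad f^{\dagger c}(g)=\tau(w_0)f^\dagger(\bar g),\qquad f^+=f^\dagger+f^{\dagger c}.$$
Let $\varepsilon_p$ be the eigenvalue of $\eta_p$ on $f^\dagger$. It is $1$ for $p\in\mathcal P$, and otherwise it is the product of the local root numbers above $p$.

Let $M=G(F)\backslash G(\mathbb A_F)/\mathrm{SU}(2)U_0(N\mathcal O)$, with hyperbolic volume, and put $\|f^\dagger\|^2=\int_M|f^\dagger|^2$. For a finite idele $\mathfrak a$, let $M_{\mathfrak a}$ be the component containing $\mathrm{diag}(\mathfrak a,1)$. The components are indexed by $\mathrm{Cl}/\mathrm{Cl}^2$, which has order $2^{r_F-1}$. The characters of this group are the *genus characters*.

### The lift

Put
$$V=\Big\{x=\begin{pmatrix}a&b/\delta\\ c\delta&\bar a\end{pmatrix}: a\in F,\ b,c\in\mathbb Q\Big\},\qquad Q(x)=\det x=a\bar a-bc .$$
The lattice $\Lambda=\{a\in\mathcal O,\ b\in\mathbb Z,\ c\in N\mathbb Z\}$ has index $\Delta N^2$ in its dual, and its level is $N\Delta$. Measures on $V_v$ are self-dual.

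The group $\mathrm{GSO}(V)$ consists of the maps $\varrho(g,\alpha):x\mapsto\alpha^{-1}gx\bar g^*$, where $*$ is the adjugate. We pull back functions on $G$ along $\varrho(g,\alpha)\mapsto g$. The subgroup $H=\mathrm{SO}(V)$ is defined by $\alpha^2=\mathrm{Nm}\det g$. By Hilbert 90, $g\mapsto\varrho(g,\det g)$ gives
$$H(\mathbb Q)=\{g\in\mathrm{GL}_2(F):\det g\in\mathbb Q^\times\}/\mathbb Q^\times, \tag{1}$$
and likewise locally and adelically.

Give $G(\mathbb C)$ hyperbolic volume times probability measure on $\mathrm{SO}(3)$. In $H(\mathbb R)=G(\mathbb C)\times\{\pm1\}$, give the second factor mass $1$. Give volume $1$ to each factor of the preimage $U=\prod U_p\subset H(\mathbb A_{\rm fin})$ of $U_0(N\mathcal O)$. Write $[H]=H(\mathbb Q)\backslash H(\mathbb A)$, and similarly for other groups.

At infinity use the coordinates
$$x=\begin{pmatrix}z&i(t+s)\\ i(t-s)&\bar z\end{pmatrix},\qquad Q=|z|^2+t^2-s^2 .$$
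Put $x^+=(x+{}^tx)/2$, $\ \mathbf p(x)=(X,Y)\,x\,{}^t(X,Y)$ and $\mathcal G(x)=e^{-2\pi(|z|^2+t^2+s^2)}$. Namikawa's test function $\varphi$ on $V_{\mathbb A}^2$ has $\varphi_p=1_{\Lambda_p^2}$ and
$$\varphi_\infty(x_1,x_2)=\mathbf p(x_1^+w_0x_2^+)\,\big(T_1\mathbf p(x_1)+T_2\mathbf p(x_2)\big)^n\,\mathcal G(x_1)\mathcal G(x_2)\in W\otimes\mathcal L .$$

We record its symmetries. An element $k\in\mathrm{SU}(2)$ acts by $x\mapsto kx\,{}^tk$, so $\varphi_\infty(k\cdot x)=\tau(k)\varphi_\infty(x)$. The coefficient of $X^{2n+2}$ in the polynomial factor is
$$i(z_1t_2-t_1z_2)(T_1z_1+T_2z_2)^n. \tag{2}$$
This is free of the $\bar z_j$ and linear in the $t_j$, so it is pluriharmonic. By $\mathrm{SU}(2)$-equivariance, all the coefficients are pluriharmonic. In the Weil representation $\omega$, an element $k\in\mathrm U(2)\subset\mathrm{Sp}_4(\mathbb R)$ replaces such a polynomial factor $P(x)$ by $\det(k)^{(3-1)/2}P(xk)$ [KV]. Hence
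$$\omega(k)\varphi_\infty=\rho({}^tk)\varphi_\infty. \tag{3}$$

Let $m_{\mathfrak a}=\varrho(\mathrm{diag}(\mathfrak a,1),1)$ and $\varphi^{\mathfrak a}(x)=|\mathrm{Nm}\,\mathfrak a|^{-2}\varphi(m_{\mathfrak a}^{-1}x)$. For $g\in\mathrm{Sp}_4(\mathbb A)$ define
$$\Theta_{\mathfrak a}(g)=\int_{[H]}\sum_{x\in V^2}\big\langle\omega(g)\varphi^{\mathfrak a}(h^{-1}x),\,f^+(hm_{\mathfrak a})\big\rangle\,dh .$$

This is Namikawa's lift to $\mathrm{GSp}_4$, evaluated at $g\,\mathrm{diag}(1_2,\mathrm{Nm}(\mathfrak a)1_2)$. He pairs $(\varphi,\tau(w_0)\varphi)$ with $(f^+,\tau(w_0)f^+)$ over $[\mathrm O(V)]$, and the doubled pairing cancels the factor $\frac12$ in passing to $[H]$ (see §3). He stabilizes after symmetrizing. This gives the same lift, because $\eta_p$ preserves $\Lambda_p$.

The classical lift is $\theta^*(g\cdot i1_2)=\rho(J(g,i1_2))\Theta_1(g)$ for $g\in\mathrm{Sp}_4(\mathbb R)$, where $J$ is the usual automorphy factor. It has weight $\rho$ and level $\Gamma=\Gamma_0^{(2)}(N\Delta)$, with a quadratic character. Give $[\mathrm{Sp}_4]$ volume $1$, and put
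$$\|\Theta_{\mathfrak a}\|^2=\mathrm{vol}(\Gamma\backslash\mathfrak H_2)\int_{[\mathrm{Sp}_4]}|\Theta_{\mathfrak a}|^2 .$$
By strong approximation, $\|\Theta_1\|^2$ is the Petersson norm
$$\|\theta^*\|^2=\int_{\Gamma\backslash\mathfrak H_2}|\rho(Y^{1/2})\theta^*(X+iY)|^2\,\frac{dX\,dY}{(\det Y)^3}.$$

**Theorem.** *Let $n\ge0$ be any even integer, and put*
$$\mathsf L=N\Delta^2\,L(1,\mathrm{As}^+\Pi)\prod_{p\mid N}(1+\varepsilon_p)\prod_{p\mid\Delta}(1+p^{-1}).$$

**(a)** *For every $\mathfrak a$,*
$$\|\Theta_{\mathfrak a}\|^2=2^{-n-5}\,\mathsf L\int_{M_{\mathfrak a}}|f^+|^2 .$$

**(b)** *The mean of $\|\Theta_{\mathfrak a}\|^2$ over $\mathrm{Cl}/\mathrm{Cl}^2$ is $2^{-n-3-r_F}\,\mathsf L\,\|f^\dagger\|^2$. If no non-trivial genus character $\chi$ satisfies $\Pi\otimes\chi\cong\Pi$ or $\Pi\otimes\chi\cong\Pi^c$, then*
$$\frac{\|\theta^*\|^2}{\|f^\dagger\|^2}=2^{-n-3-r_F}\,\mathsf L .$$

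**(c)** *The lift to $\mathrm{GSp}_4(\mathbb A)$ is non-zero if and only if $\varepsilon_p=1$ for all $p\mid N$. The classical form $\theta^*$ is non-zero if and only if, in addition, $\Pi^c$ is not a twist of $\Pi$ by a genus character.*

## 3. Reduction to local eigenvalues

For $u\in W$ put $\varphi_u=\langle\varphi_\infty,u\rangle$. Using $L^2$ inner products, define $\Phi_\infty(h)\in\mathrm{End}\,W$ and $\Phi_p(h)\in\mathbb R$ by
$$(\Phi_\infty(h)u,u')=(\omega(h)\varphi_u,\varphi_{u'}),\qquad \Phi_p(h)=(\omega(h)\varphi_p,\varphi_p)=\mathrm{vol}(\Lambda_p\cap h\Lambda_p)^2 .$$
Put
$$\mathcal T_v=\int_{H(\mathbb Q_v)}\Phi_v(h)\otimes\Pi_v(h)\,dh .$$
Sections 4 and 5 show that this integral converges absolutely on $K$-finite matrix coefficients. They also show that $f^\dagger$ is an eigenvector, with an eigenvalue $\lambda_v$ that is the same for $f^{\dagger c}$.

We use the following form of the Rallis formula. It is [GQT, Theorem 1.2] for the pair $(\mathrm O_4,\mathrm{Sp}_4)$, with the unramified factors written out.

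> Let $\sigma$ be a cuspidal representation of $\mathrm O(V)(\mathbb A)$ whose theta lift to $\mathrm{SL}_2$ vanishes. Let all data be unramified outside a finite set $S\ni\infty$. Then the lifts to $\mathrm{Sp}_4$ are cuspidal, and
> $$(\theta(\phi_1,f_1),\theta(\phi_2,f_2))=\frac{L^S(1,\sigma)}{\zeta^S(2)\zeta^S(4)}\int_{\mathrm O(V)(\mathbb Q_S)}(\omega(h)\phi_1,\phi_2)\,(\sigma(h)f_1,f_2)\,dh,$$
> provided the standard $L$-function $L^S(s,\sigma)$ is holomorphic at $1$ and the integral converges absolutely.

Outside $S$, the groups $\mathrm O(\Lambda_p)$ have volume $1$. Both sides are quadratic in the Haar measure of $\mathrm O(V)(\mathbb A)$, so its normalization does not matter.

The formula extends to finite sums of such $\sigma$. Within an isotypic component this is polarization. Lifts of non-isomorphic $\sigma$ are orthogonal by Howe duality [Ho, GT].

**Proposition 1.** *For $S$ large enough,*
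$$\int_{[\mathrm{Sp}_4]}|\Theta_{\mathfrak a}|^2=\frac{L^S(1,\mathrm{As}^+\Pi)}{\zeta^S(2)\zeta^S(4)}\prod_{v\in S}\lambda_v\cdot\int_{M_{\mathfrak a}}|f^+|^2 .$$

*Proof.* **Extension to $\mathrm O(V)$.** The reflection $\iota x=-\bar x$ preserves $\Lambda$ and conjugates $\varrho(g,\alpha)$ to $\varrho(\bar g,\alpha)$. On symmetric matrices it agrees with $-\varrho(w_0,1)$. Since $\varphi_\infty$ is even, $\varphi_\infty(\iota x)=\tau(w_0)\varphi_\infty(x)$.

Let $E=\prod_v\{1,\iota_v\}$, with volume $1$. Extend $f^+$ to $\mathrm{GO}(V)(\mathbb A)=\mathrm{GSO}(V)(\mathbb A)\rtimes E$ by putting $f^+(he)=f^+(h)$ if $e_\infty=1$, and $f^+(he)=\tau(w_0)f^+(h)$ otherwise. The extension is left invariant under the rational element $\iota$, because $\tau(w_0)f^+(\bar g)=f^+(g)$. Its components generate a finite sum of cuspidal representations $\sigma$ of $\mathrm O(V)(\mathbb A)$, with $L^S(s,\sigma)=L^S(s,\mathrm{As}^+\Pi)$.

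**The lifts to $\mathrm{SL}_2$ vanish.** They are cuspidal by Rallis's tower property [R]. Their non-constant Fourier coefficients unfold to integrals of periods over $[H_x]$, where $H_x$ is the stabilizer of a vector with $Q(x)\neq0$.

At a split prime $p=w\bar w$, the group $H_x(\mathbb Q_p)$ is conjugate to the diagonal in $G(F_w)\times G(F_{\bar w})$. A non-zero period therefore forces $\Pi_w\cong\Pi_{\bar w}^\vee\cong\Pi_{\bar w}$. At inert unramified primes, $\Pi_p\cong\Pi_p^c$ automatically. Strong multiplicity one would then give $\Pi\cong\Pi^c$, which is excluded.

**Applying the Rallis formula.** First let $\mathfrak a=1$. The vector $\langle\varphi,f^+\rangle$ is invariant under the diagonal action of $E$, and $[H]\times E\to[\mathrm O(V)]$ is a double cover. So $\Theta_1$ is twice the lift from $\mathrm O(V)$, which contributes a factor $4$ to its squared norm.

On the right of the Rallis formula, $E$-invariance replaces $\mathrm O(V)(\mathbb Q_S)$ by $H(\mathbb Q_S)$. It also replaces the inner product on $[\mathrm O(V)]$ by half that on $[H]$.

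Each $H(\mathbb Q_v)$ has open image in $G(F_v)$, so inner products on $[H]$ give $K$-finite matrix coefficients of $\Pi$ and $\Pi^c$. The resulting integral is therefore $(\prod_{v\in S}\mathcal T_vf^+,f^+)_{[H]}$.

For general $\mathfrak a$, translate $f^+$ by $m_{\mathfrak a}$ and conjugate $E$ and the variable of integration by $m_{\mathfrak a}$. We obtain
$$\int_{[\mathrm{Sp}_4]}|\Theta_{\mathfrak a}|^2=\frac{L^S(1,\mathrm{As}^+\Pi)}{\zeta^S(2)\zeta^S(4)}\prod_{v\in S}\lambda_v\cdot 2\int_{[H]}|f^+(hm_{\mathfrak a})|^2dh .$$

**Passing to $M_{\mathfrak a}$.** By (1) and strong approximation for $\mathrm{SL}_2$, we have $H(\mathbb A)=H(\mathbb Q)H(\mathbb R)\,m_{\mathfrak a}Um_{\mathfrak a}^{-1}$. Write $M_{\mathfrak a}=\Gamma_{\mathfrak a}\backslash\mathbb H^3$ with $\Gamma_{\mathfrak a}\subset G(F)$.

For $\gamma\in\Gamma_{\mathfrak a}$ the ideal $(\det\gamma)$ is a square, so $\mathrm{Nm}\det\gamma$ is a rational square. Thus $H(\mathbb Q)\cap m_{\mathfrak a}Um_{\mathfrak a}^{-1}$ maps onto $\Gamma_{\mathfrak a}$, with kernel $\pm1$. The element $-1$ identifies the two components of $H(\mathbb R)$, each of which carries half the measure of $G(\mathbb C)$. Hence $2\int_{[H]}=\int_{M_{\mathfrak a}}$. ∎

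## 4. The real place

**Proposition 2.** $\displaystyle\lambda_\infty=\frac{(n+1)!}{32\,(4\pi)^{n+1}}=2^{-n-6}\frac{L_\infty}{\zeta_\infty(2)\zeta_\infty(4)}.$

*Proof.* The element $-1$ acts trivially, so we integrate over $h\in G(\mathbb C)$. Let $z',t',s'$ be the coordinates of $h^{-1}x$, viewed as linear forms in $x$.

**Step 1: a Gaussian measure.** Let $B$ be the $h$-invariant bilinear form dual to $Q$. Its non-zero values on the coordinates are
$$B(z,\bar z)=2,\qquad B(t,t)=1,\qquad B(s,s)=-1.$$
Put $D=-B(s,s')$. Then $D=\cosh d$, where $d$ is the distance by which $h$ moves the base point of $\mathbb H^3$. We have
$$\mathcal G(x)\mathcal G(h^{-1}x)=e^{-4\pi(Q+s^2+s'^2)} .$$

The form $Q+s^2+s'^2$ is a rank-two update of $Q$, and $1+\mathrm{Gram}_B(s,s')=\left(\begin{smallmatrix}0&-D\\-D&0\end{smallmatrix}\right)$. The usual formulas for such an update give its determinant, which is $D^2$, and its inverse. The self-dual measure is $4\,d^2z\,dt\,ds$. So $\mathcal G(x)\mathcal G(h^{-1}x)\,dx$ is $1/(4D)$ times the centred Gaussian probability measure with covariances
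$$8\pi\,\mathbb E[l_1l_2]=B(l_1,l_2)+\frac{B(l_1,s)B(l_2,s')+B(l_1,s')B(l_2,s)}{D}. \tag{4}$$
On $V_\infty^2$ we have two independent copies, of total mass $1/(16D^2)$.

By (4), the laws of $(z,t)$ and of $(z',t')$ do not depend on $h$. Cauchy–Schwarz then gives $\Phi_\infty(h)=O(D^{-2})$. Harish-Chandra's spherical function is $d/\sinh d$, and the radial measure is $4\pi\sinh^2 d\;\mathrm dd$. As $\Pi_\infty$ is unitarily induced, $\mathcal T_\infty$ and the integrals below converge absolutely.

**Step 2: the induced model.** For $k_1,k_2\in\mathrm{SU}(2)$ we have $\Phi_\infty(k_1hk_2)=\tau(k_1)\Phi_\infty(h)\tau(k_2)$. So $\mathcal T_\infty$ preserves the line $(W\otimes\Pi_\infty)^{\mathrm{SU}(2)}$. Put $u_0=Y^{2n+2}$ and
$$h_{y,\gamma}=\begin{pmatrix}y^{1/2}&i\gamma\\0&y^{-1/2}\end{pmatrix},\qquad y>0,\ \gamma\in\mathbb C .$$
In the induced model, that line is spanned by the function $h_{y,\gamma}k\mapsto y\,\tau(k)^{-1}u_0$. Hyperbolic volume is $y^{-2}\,d^2\gamma\,dy$. Apply $\mathcal T_\infty$ to this function and evaluate at the identity:
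$$\lambda_\infty=\int_0^\infty\!\!\int_{\mathbb C}(\Phi_\infty(h_{y,\gamma})u_0,u_0)\,d^2\gamma\,\frac{dy}y . \tag{5}$$

The operator $\omega(h)$ commutes with $\mathrm U(2)$. By (3) and Schur's lemma, its matrix of inner products on the $n+1$ components of $\varphi_{u_0}$, taken in an orthonormal basis of $\mathcal L$, is scalar. Taking the $T_1^n$-component in (2) gives
$$(\Phi_\infty(h)u_0,u_0)=\frac{n+1}{16D^2}\;\mathbb E\big[P(z',t')P(\bar z,t)\big],\qquad P(z,t)=z_1^{n+1}t_2-z_1^nt_1z_2 . \tag{6}$$

**Step 3: Wick's formula.** The expectation of a product of centred Gaussian linear forms is the sum, over all pairings of the factors, of the products of covariances. By (4),
$$\mathbb E[z'z']=\mathbb E[z't']=\mathbb E[\bar z\bar z]=\mathbb E[\bar zt]=0.$$
Since $P$ is linear in the $t_j$, only pairings of primed with unprimed factors contribute to (6). Write
$$A=\begin{pmatrix}a&b\\c&e\end{pmatrix}=\begin{pmatrix}\mathbb E[z'\bar z]&\mathbb E[z't]\\ \mathbb E[t'\bar z]&\mathbb E[t't]\end{pmatrix}.$$
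The four products of monomials give
$$\mathbb E\big[P(z',t')P(\bar z,t)\big]=(n+1)!\,a^{n+1}e-2(n+1)!\,a^nbc+n!\,a^n(ae+nbc)=(n+2)\,n!\,a^n\det A . \tag{7}$$

**Step 4: the matrix $A$.** Take $h=h_{y,\gamma}$, and put $q=t+s$ and $r=t-s$. Matrix multiplication gives
$$z'=z+\gamma y^{1/2}r,\qquad r'=yr,\qquad q'=q/y-|\gamma|^2r-y^{-1/2}(\gamma\bar z+\bar\gamma z).$$
Put $\kappa_\pm=(y^{-1}\pm y)/2$ and $\nu=|\gamma|^2/2$. The values of $B$ are
$$\begin{array}{c|ccc} &\bar z&t&s\\ \hline z'&2&\gamma y^{1/2}&\gamma y^{1/2}\\ t'&-\bar\gamma y^{-1/2}&\kappa_+-\nu&-\kappa_--\nu\\ s'&-\bar\gamma y^{-1/2}&\kappa_--\nu&-\kappa_+-\nu \end{array}$$
Thus $D=\kappa_++\nu$, and (4) gives
$$A=\frac1{8\pi D}\begin{pmatrix}2\kappa_+&\gamma y^{-1/2}\\-\bar\gamma y^{1/2}&1\end{pmatrix},\qquad \det A=\frac{2}{(8\pi)^2D}.$$

By (6) and (7),
$$(\Phi_\infty(h_{y,\gamma})u_0,u_0)=\frac{(n+2)!}{32\,(4\pi)^{n+2}}\cdot\frac{\kappa_+^n}{(\kappa_++|\gamma|^2/2)^{n+3}} .$$
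The integral of the last fraction over $\gamma$ is $\frac{2\pi}{n+2}\kappa_+^{-2}$, and $\int_0^\infty\kappa_+^{-2}\,dy/y=2$. So (5) gives the first equality. The second follows from $L_\infty/(\zeta_\infty(2)\zeta_\infty(4))=(n+1)!/(2\pi)^{n+1}$. ∎

## 5. The finite places

**Proposition 3.**
$$\lambda_p=|\Delta N^2|_p\,\frac{L_p}{\zeta_p(2)}\times\begin{cases}1/\zeta_p(4),&p\nmid N\Delta,\\ (1+p^{-1})/\zeta_p(1),&p\mid\Delta,\\ (1+\varepsilon_p)/\zeta_p(1),&p\mid N.\end{cases}$$

Identify $x\in V_p$ with the hermitian matrix $\left(\begin{smallmatrix}b&a\\ \bar a&c\end{smallmatrix}\right)$, and conjugate $g$ by $\mathrm{diag}(\delta,1)$. The action becomes $x\mapsto\alpha^{-1}gx\,{}^t\bar g$, and $U_0(N\mathcal O)$ becomes the standard congruence subgroup. In particular, $U_p$ preserves $\Lambda_p$.

Let $e$ be the ramification index of $p$. The group $H_p=H(\mathbb Q_p)$ acts on the product of the Bruhat–Tits trees of $G(F_w)$ for $w\mid p$. Let $o=(o_w)$ consist of the standard vertices if $p\nmid N$, and of the midpoints of the standard edges if $p\mid N$. Put
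$$\ell(y)=\tfrac1e\max_{w\mid p}\mathrm{dist}(o_w,y_w).$$

**Lemma.** *For $h\in H_p$, we have $[\Lambda_p:\Lambda_p\cap h\Lambda_p]=p^{\ell(ho)}$.*

*Proof.* Both sides are bi-invariant under $U_p$. By the Iwahori–Bruhat decomposition we may assume that $h$ is monomial.

Let $\xi=(\xi_w)$ be a point of the standard apartment, and let $u$ be the mean of the numbers $\xi_w/e$. Define
$$\Lambda(\xi)=\{\mathrm{ord}_p\,b\ge u,\quad \mathrm{ord}_p\,c\ge-u,\quad \mathrm{ord}_w\,a\ge\xi_w-eu\ \text{ for all }w\mid p\}.$$
The point $o$ has all coordinates $0$ if $p\nmid N$, and all coordinates $-\frac12$ if $p\mid N$. In both cases $\Lambda(o)=\Lambda_p$.

The element $\varrho(\mathrm{diag}(t,1),\alpha)\in H_p$ sends $(a,b,c)$ to $(ta/\alpha,\alpha b,c/\alpha)$, and sends $\xi_w$ to $\xi_w+\mathrm{ord}_wt$. The element $w_0$ sends $(a,b,c)$ to $(-\bar a,c,b)$, and sends $\xi$ to $-\xi$. Hence $h\Lambda(\xi)=\Lambda(h\xi)$ for monomial $h$.

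Put $v=(\xi_w-\xi_{\bar w})/2$ if $p$ splits, and $v=0$ otherwise. On the orbit of $o$, both $u$ and $v$ lie in $\frac12\mathbb Z$. The exponents defining $\Lambda(\xi)$ are $\lceil\pm u\rceil$ and $\lceil\pm v\rceil$.

So, for two such lattices, the product of the indices of their intersection in each of them is $p^{2|u-u'|+2|v-v'|}$. These two indices are equal, because $h$ preserves volume. Finally, $|u-u'|+|v-v'|=\frac1e\max_w|\xi_w-\xi'_w|$. ∎

*Proof of Proposition 3.* Let $K$ be the stabilizer of $o$ in $H_p$. By (1), $K=U_p$ if $p\nmid N$, and $K=U_p\sqcup\eta_pU_p$ if $p\mid N$. By the lemma,
$$\Phi_p(h)=|\Delta N^2|_p\,p^{-2\ell(ho)}.$$
There are $O(p^{2m})$ points $y\in H_po$ with $\ell(y)=m$. Matrix coefficients of the unitary generic representations $\Pi_w$ decay exponentially with distance. So $\mathcal T_p$ converges absolutely.

If $p\mid N$ and $\varepsilon_p=-1$, then right $K$-invariance of $\Phi_p$ gives $\lambda_p=0$. In all other cases the local vector $f^\dagger_p$ is $K$-fixed. Writing $[ho]=\Pi_p(h)f^\dagger_p$, we have
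$$\mathcal T_pf_p^\dagger=\mathrm{vol}(K)\,|\Delta N^2|_p\sum_{y\in H_po}p^{-2\ell(y)}[y]. \tag{8}$$

Recall that the Hecke operator $T(w^j)$ sums over the vertices whose distance is at most $j$ and congruent to $j$ modulo $2$. Write $a(\cdot)$ for the Hecke eigenvalues. Then $\sum_j a(w^j)X^j=(1-a(w)X+q_wX^2)^{-1}$, where $q_w$ is the norm of $w$.

**The case $p\nmid N$.** The operator $T(p^m\mathcal O)=\prod_wT(w^{em})$ is supported on $H_po$. It counts a point $y$ of this orbit exactly when $m\in\ell(y)+\frac2e\mathbb Z_{\ge0}$. So (8) gives
$$\lambda_p=\frac{|\Delta|_p}{\zeta_p(4/e)}\sum_{m\ge0}a(p^m\mathcal O)p^{-2m}.$$
The sum equals $L_p/\zeta_p(2)$; this is the Euler factor of Asai's Dirichlet series [A]. For $e=2$, use $1/\zeta_p(2)=(1+p^{-1})/\zeta_p(1)$. This proves the first two cases.

**The case $p\mid N$, $\varepsilon_p=1$.** Write $f^\dagger_p=\bigotimes_w f_w$. Each $f_w$ is an eigenvector of the $w$-component of $\eta_p$.

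If $p$ splits and both signs are $-1$, twist both $\Pi_w$ by the unramified quadratic character. This changes neither $\Pi_p|_{H_p}$ nor $L_p$. We may therefore assume that all signs are $+1$. Then the translates of $f_w$ are indexed by unoriented edges, and each ramified $\Pi_w$ is Steinberg twisted by the unramified quadratic character.

The orbit $H_po$ consists of all tuples of edges, and
$$p^{-2\ell}=(1-p^{-2})\sum_{m\ge\ell}p^{-2m}.$$
We show below that the sum of the translates of $f_w$ over the edges at distance at most $m$ from $o_w$ is a multiple $s_w(m)f_w$. So (8) gives
$$\lambda_p=\frac{2p^{-2}}{\zeta_p(2)}\,R,\qquad R=\sum_{m\ge0}p^{-2m}\prod_{w\mid p}s_w(m).$$

* *If $\Pi_w$ is ramified*, it has no spherical vector, so the sum over the edges at any vertex vanishes. The sums over successive spheres are therefore $1,-2,2,-2,\dots$ times $f_w$. Thus $s_w(m)=(-1)^m$.
* *If $\Pi_w$ is unramified*, the vector attached to an edge is the sum of the spherical vectors at its ends. Apply $T(w^m)$ to both ends of the standard edge. This counts exactly once each vertex within distance $m$ of that edge, so the vectors at these vertices sum to $a(w^m)f_w$. In the ball of edges of radius $m$, an outermost vertex lies on one edge and every other vertex lies on $p+1$ edges. Thus $s_w(m)=a(w^m)+p\,a(w^{m-1})$, where $a(w^{-1})=0$.

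Sum the series and compare with the standard local factors:

| | $R$ | $L_p$ |
|---|---|---|
| $p$ inert | $(1+p^{-2})^{-1}$ | $\zeta_p(1)(1+p^{-2})^{-1}$ |
| $p$ split, $p\notin\mathcal P$ | $\zeta_p(2)$ | $\zeta_p(1)\zeta_p(2)$ |
| $p\in\mathcal P$, $w\nmid\mathfrak N$ | $\dfrac{1-p^{-1}}{1+a(w)p^{-2}+p^{-3}}$ | $\dfrac1{1+a(w)p^{-2}+p^{-3}}$ |

In each row $R=L_p/\zeta_p(1)$. ∎

## 6. Proof of the theorem

**(a)** Siegel's volume formula [S] and the index of $\Gamma$ in $\mathrm{Sp}_4(\mathbb Z)$ give
$$\mathrm{vol}(\Gamma\backslash\mathfrak H_2)=2\zeta(2)\zeta(4)\,(N\Delta)^3\prod_{p\mid N\Delta}\frac{\zeta_p(1)}{\zeta_p(4)} .$$
Multiply Proposition 1 by this volume, and insert Propositions 2 and 3. All the zeta factors cancel. The remaining constant is $2(N\Delta)^3\cdot2^{-n-6}(\Delta N^2)^{-1}=2^{-n-5}N\Delta^2$.

**(b)** Since $\Pi\not\cong\Pi^c$, the forms $f^\dagger$ and $f^{\dagger c}$ are orthogonal on $M$. Hence $\int_M|f^+|^2=2\|f^\dagger\|^2$, and averaging (a) over the $2^{r_F-1}$ components gives the mean.

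Under the extra hypothesis, $\int_M\chi(\det)|f^+|^2=0$ for every genus character $\chi\ne1$, because distinct cuspidal representations are orthogonal. So all the components have the same mass, and $\|\Theta_1\|^2$ equals the mean.

**(c)** The first assertion follows from (b) and $L(1,\mathrm{As}^+\Pi)\neq0$. For the second, (a) shows that we must decide when $f^+$ vanishes on $M_1$.

Consider the Whittaker function of $f$ at $\mathrm{diag}(y,1)$, with $y>0$ real. Its $X^{n+1}Y^{n+1}$-coefficient is a non-zero multiple of $y^{n+2}K_0(4\pi y)$ [Hi, §6]. The form $f^\dagger$ has the same value there, because the local Whittaker function vanishes at $\eta_p$ for $p\in\mathcal P$. So $f^\dagger\ne0$ on $M_1$.

Suppose $\Pi^c$ is not a genus twist of $\Pi$. Expand the indicator function of $M_1$ in genus characters. This shows that $f^\dagger$ and $f^{\dagger c}$ are orthogonal on $M_1$, so $f^+\neq0$ there.

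Suppose instead that $\Pi^c\cong\Pi\otimes\chi$. Then $\mathcal P=\emptyset$, and the newforms $f^{\dagger c}$ and $\chi(\det)f$ are proportional. Compare the Whittaker coefficients just described. Since $\tau(w_0)$ acts on $X^{n+1}Y^{n+1}$ by $(-1)^{n+1}=-1$, the ratio is $-1$. Hence $f^+=(1-\chi(\det))f$, which vanishes on $M_1$. ∎

## 7. Comparison with [N]

This section is not needed for the proof.

### 7.1. Namikawa's conjecture

Conjecture 6.3 of [N] concerns an integral $I_n$ built from the Whittaker function
$$\mathcal W(\mathrm{diag}(y,1))=2^4\sum_{|j|\le n+1}i^jy^{n+2}K_j(4\pi y)\,(X^{n+1+j}Y^{n+1-j})^\vee,$$
where $\vee$ denotes the dual basis. The integral $I_n$ is $(\mathcal T_\infty\mathcal W,\mathcal W)$, written in Cartan coordinates with the Kirillov inner product, up to three normalizations:

* It omits the factor $\pi$ in the radial measure $\pi(a-a^{-1})^2da/a$.
* As evaluated in the Appendix of [N], it uses Lebesgue measure in the matrix entries of $V_\infty^2$. This is $\frac14$ of the self-dual measure.
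* It pairs $\mathcal L$ by $\langle u,\bar v\rangle$. By the Schur argument in §4, only the middle component contributes. This multiplies the hermitian product by $(-1)^{n/2}/(n+1)$.

The classical Mellin transform of $K_j^2$ gives
$$\binom{2n+2}{n+1+j}\int_0^\infty y^{2n+4}K_j(4\pi y)^2\frac{dy}y=\frac{(n+1)!^2}{8(2n+3)(2\pi)^{2n+4}} .$$
Summing over $j$, we get $\|\mathcal W\|^2=2^5(n+1)!^2(2\pi)^{-2n-4}$. Proposition 2 now gives
$$I_n=\frac{(-1)^{n/2}}{4\pi(n+1)}\,\lambda_\infty\|\mathcal W\|^2=(-1)^{n/2}\,2^{-4n-8}\,(n+1)!^2\,n!\,\pi^{-3n-6}.$$
This is exactly the conjectured value, for every even $n$.

### 7.2. A counterexample to the printed statement

Theorem A of [N] asserts that $\theta^*\ne0$ whenever $n=0$, $\mathfrak N=1$ and $\Pi\not\cong\Pi^c$.

Take $F=\mathbb Q(\sqrt{-203})$. The reduced forms of discriminant $-203=-7\cdot29$ are $(1,1,51)$, $(3,\pm1,17)$ and $(7,7,9)$, so $\mathrm{Cl}\cong\mathbb Z/4$. Let $\mu$ be a character of order $4$. Then $\chi=\mu^2$ corresponds to the unramified extension $F(\sqrt{29})/F$.

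Take a newform in the two-dimensional space $S_2(\Gamma_0(29),\chi_{29})$. Its base change $\Pi_0$ to $F$ is cuspidal and everywhere unramified, with central character $\chi$. So $\Pi=\Pi_0\otimes\mu$ has trivial central character and level $1$, and
$$\Pi^c\cong\Pi_0\otimes\mu^{-1}\cong\Pi\otimes\chi .$$

If $\Pi\otimes\chi\cong\Pi$, the elliptic newform would have a self-twist by $\chi_{29}$ or by $\chi_{-7}$. The first is impossible in weight $2$, because $\mathbb Q(\sqrt{29})$ is real. The second is impossible at level prime to $7$.

Hence $\Pi\not\cong\Pi^c$, and yet $\theta^*=0$ by part (c). The vanishing is also visible directly in the definition in [N, §3.3]: the extended form there contains the factor $1-\chi(\det)$, which is zero on $\mathrm{SO}(V)(\mathbb A)$.

### 7.3. The elementary factors

In place of our $2^{-n-3-r_F}N\Delta^2\|f^\dagger\|^2$, Theorem 5.7 of [N] prints
$$2^{\#\mathcal P+4r_{F,2}-2n-9-r_F}\,N\Delta^{-2}\,\|f\|^2,$$
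where $r_{F,2}$ is $1$ if $2\mid\Delta$ and $0$ otherwise. The differences are as follows.

1. Lemma 6.1 of [N] has the factor $|2^{-4}\Delta^3|_p$ at ramified primes. This is the squared volume of $V_p\cap\mathrm M_2(\mathcal O_p)$. The lattice that [N] uses is $\Lambda_p$, whose squared volume is $|\Delta|_p$.
2. The product $\prod_{p\mid N}p^{-2}$ appears in [N, Theorem 5.6] as $(N\Delta)^{-2}$. Correcting this and item 1 turns $2^{4r_{F,2}}N\Delta^{-2}$ into $N\Delta^2$.
3. The factor $2^{-n}$ in [N, Theorem 5.6] becomes $2^{-2n}$ in Theorem 5.7. Using the self-dual measure at infinity contributes a further factor $4$. The remaining absolute factor $2^4$ concerns the measures and pairings, which are fixed here in §§2–3.
4. For $p\in\mathcal P$, let $w\nmid\mathfrak N$, and let $\varepsilon_{\bar w}$ be the root number at $\bar w$. The two summands defining $f^\dagger$ at $p$ need not be orthogonal, and
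$$\|f^\dagger\|^2=\|f\|^2\prod_{p\in\mathcal P}2\Big(1+\frac{\varepsilon_{\bar w}\,a(w)}{p+1}\Big).$$
No sign condition is needed at these primes.
5. For $n>0$, the invariant Petersson norm requires $\rho(Y^{1/2})$, as in §2, in place of a power of $\det Y$.
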